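\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tk}{\mathcal{T}_k}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sq}{\mathsf{q}}
\begin{document}

\title{On the D5-brane description of Wilson loops with arbitrary scalar couplings in $\mathcal{N}=4$ super Yang-Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every classical string in $AdS_5\times S^5$, whatever its profile on the sphere, determines an exact probe D5-brane solution with $k$ units of string charge. The embedding and the worldvolume gauge field are given in closed form. The brane preserves precisely the same supersymmetries as the string, and its renormalized action is $\frac{2N}{3\pi}\sin^3\theta_k$ times that of the string. This relation was previously known for constant scalar couplings and, as a truncated series in the latitude parameter $\theta_0$, for the $\frac14$-BPS circle. As special cases we obtain the charge and action of the latitude D5-brane exactly in $\theta_0$, and the D5-branes for $\frac18$-BPS loops on $S^2$, Zarembo loops and the generalized cusp.
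\end{abstract}

\section{Introduction}

A locally supersymmetric Wilson loop in $\mathcal{N}=4$ super Yang-Mills theory is specified by a contour $x^\mu(\tau)$, a unit vector $\vec n(\tau)\in\mathbb{R}^6$ of scalar couplings and a representation $\mathcal{R}$ of $SU(N)$ \cite{Rey,Maldacena},
\begin{equation}
W_{\mathcal{R}}=\mathrm{Tr}_{\mathcal{R}}\,\mathcal{P}\exp\oint d\tau\left(iA_\mu\dot x^\mu+|\dot x|\,\vec n\cdot\vec\phi\right).
\end{equation}
In many of the best studied examples $\vec n$ varies along the contour. This is so for the Zarembo loops \cite{Zarembo}, the $\frac14$-BPS latitudes \cite{Drukker}, the $\frac18$-BPS loops on $S^2$ \cite{DGRT} and the generalized cusp \cite{DF}.

At strong coupling the fundamental representation is described by a string in $AdS_5\times S^5$ that ends on $(x^\mu(\tau),\vec n(\tau))$. The antisymmetric representation $\mathcal{A}_k$ with $k\sim N$ is described by a D5-brane with $k$ units of string charge \cite{Yamaguchi,GP}. For the loops governed by the Gaussian matrix model, the action of this brane should reproduce \cite{Yamaguchi,HK}
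\begin{equation}\label{eq:mm}
\log\langle W_{\mathcal{A}_k}\rangle\simeq\Tk\sqrt{\lambda'}\,,\qquad
\Tk\equiv\frac{2N}{3\pi}\sin^3\theta_k\,,\qquad
k=\frac{N}{\pi}\left(\theta_k-\sin\theta_k\cos\theta_k\right),
\end{equation}
where $\lambda'$ is a rescaled 't Hooft coupling. For a latitude at angle $\theta_0$ it is $\lambda'=\lambda\cos^2\theta_0$.

Two earlier results are our starting point. Hartnoll \cite{Hartnoll} showed that a string sitting at a \emph{fixed point} of $S^5$ lifts to a D5-brane whose action is $\Tk$ times that of the string. This covers any contour, but only constant $\vec n$. Faraggi and Moreno \cite{FM} found a D5-brane with non-constant $\vec n$, dual to the latitude, by solving its BPS equations. They evaluated the charge and the action as power series to order $\theta_0^{10}$, found agreement with \eqref{eq:mm}, and conjectured that the charge is independent of $\theta_0$. Their brane lies at a constant angular distance from the latitude string, which led them to suggest that Hartnoll's construction might extend to strings that move on $S^5$.

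In this paper we establish that extension for all strings. Let $(X,\vec n):\Sigma\to M\times S^5$ be a classical string worldsheet, where $M$ is $AdS_5$ or any other Einstein space with the same cosmological constant. Denote by $\vol(\Sigma)$ and $*$ the area form and Hodge star of its ten-dimensional induced metric. Over each point of $\Sigma$ we let the brane wrap the $4$-sphere of points $\vec Y\in S^5$ given below, and we turn on a field strength $F$:
\begin{equation}\label{eq:main}
\boxed{\;\vec Y\cdot\vec n=\cos\theta_k\,,\qquad
F=-i\left[\cos\theta_k\,\vol(\Sigma)+d\big(\vec Y\cdot *d\vec n\big)\right].\;}
\end{equation}
The embedding is the one that \cite{FM} used for the latitude. The new ingredient is the expression for $F$. For every $0<\theta_k<\pi$ we prove that:
\begin{enumerate}
\item[(i)] the configuration \eqref{eq:main} solves all the D5-brane equations of motion, with no assumption of symmetry or supersymmetry;
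\item[(ii)] in $AdS_5\times S^5$, it preserves a Killing spinor if and only if the string does;
\item[(iii)] its string charge is the $k$ of \eqref{eq:mm}, and its renormalized action is $S^{\rm ren}_{D5}=\Tk\,S^{\rm ren}_{F1}$.
\end{enumerate}
On \eqref{eq:main} the Born-Infeld determinant is a perfect square, and these statements refer to its smooth square root. This is the non-negative root exactly when $|\partial X|\geq|\partial\vec n|$, an inequality that we verify for the stable latitudes, the Zarembo loops and the generalized cusp.

Section \ref{sec:background} fixes the background and the string equations. In section \ref{sec:solution} we set up the ansatz and prove (i) and (ii), and in section \ref{sec:action} we prove (iii). Section \ref{sec:examples} treats examples, beginning with the latitude, and section \ref{sec:conclusions} discusses what remains open. The appendices contain our conventions, two computations used in the text, and the extension to other D-brane backgrounds.

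\section{Supergravity background}\label{sec:background}

We follow the Euclidean conventions of \cite{FM}, summarized in appendix \ref{app:conventions}, and set the radius of $S^5$ to one. The background is
\begin{equation}
ds^2=ds^2_M+d\vec Y\cdot d\vec Y\,,\qquad \vec Y^2=1\,,\qquad
F_{(5)}=dC_{(4)}=4\left(-i\,\vol(M)+\vol(S^5)\right),
\end{equation}
with $C_{(4)}$ the sum of a form on $M$ and a form on $S^5$. We write $\langle\cdot,\cdot\rangle$ for the metric of $M$. The tensions are
\begin{equation}\label{eq:tensions}
T_{F1}=\frac{1}{2\pi\alpha'}=\frac{\sqrt\lambda}{2\pi}\,,\qquad
T_{D5}=\frac{N\sqrt\lambda}{8\pi^4}\,,\qquad
\frac{8\pi^2}{3}\,\frac{T_{D5}}{T_{F1}}=\frac{2N}{3\pi}\,,
\end{equation}
where $8\pi^2/3$ is the volume of the unit $S^4$.

A string is an oriented immersed surface $(X,\vec n):\Sigma\to M\times S^5$. In local conformal coordinates $\sigma^i$, $i=1,2$,
\begin{equation}\label{eq:conformal}
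\langle\partial_iX,\partial_jX\rangle+\partial_i\vec n\cdot\partial_j\vec n=h\,\delta_{ij}\,,\qquad
\vol(\Sigma)=h\,d^2\sigma\,,\qquad
S_{F1}=T_{F1}\int_\Sigma\vol(\Sigma)\,.
\end{equation}
Worldsheet indices are always contracted with $\delta_{ij}$, so that $2h=|\partial X|^2+|\partial\vec n|^2$. The string equations of motion are
\begin{align}
\nabla_i\partial_iX&=0\,,\label{eq:stringX}\\
\partial_i\partial_i\vec n&=-|\partial\vec n|^2\,\vec n\,,\label{eq:stringn}
\end{align}
where $\nabla$ is the pullback of the Levi-Civita connection of $M$.

\section{D5-brane solution}\label{sec:solution}

With $2\pi\alpha'$ absorbed in $F$, the probe action is
\begin{equation}\label{eq:action}
S_{D5}=T_{D5}\int_\W d^6\sigma\sqrt{\det(g+F)}-iT_{D5}\int_\W F\wedge P[C_{(4)}]\,,
\end{equation}
where $g$ is the induced metric on the worldvolume $\W$ and $P$ is the pullback. We abbreviate
\begin{equation}
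c=\cos\theta_k\,,\qquad s=\sin\theta_k>0\,.
\end{equation}
Until section \ref{sec:eom} we use only \eqref{eq:conformal}, so the string need not be on shell.

\subsection{Ansatz}

Polar coordinates about a fixed axis of $S^5$ do not always cover the brane \cite{FM}, so we use a frame that moves with the string. The worldvolume and its embedding are
\begin{equation}\label{eq:embedding}
\W=\left\{(\sigma,\vec\omega)\in\Sigma\times\mathbb{R}^6:\ \vec\omega^2=1,\ \vec\omega\cdot\vec n(\sigma)=0\right\},\qquad
X=X(\sigma)\,,\qquad \vec Y=c\,\vec n+s\,\vec\omega\,.
\end{equation}
Thus $\W$ is a bundle of unit $4$-spheres over $\Sigma$. Locally, choose vectors $\vec e_a$, $a=6,\ldots,9$, such that $(\vec\omega,\vec e_a)$ is an oriented orthonormal frame of $S^5$ at $\vec n$. Parallel transport along the great circle from $\vec n$ to $\vec Y$ carries it to the frame $(\vec v,\vec e_a)$, where $\vec v=c\,\vec\omega-s\,\vec n$. We define $1$-forms $p=p_id\sigma^i$, $q^a=q^a_id\sigma^i$ and $w^a$ on $\W$ by
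\begin{equation}\label{eq:frame}
d\vec n=p\,\vec\omega+q^a\vec e_a\,,\qquad d\vec\omega=-p\,\vec n+w^a\vec e_a\,.
\end{equation}
Then $|\partial\vec n|^2=|p|^2+|q|^2$ and
\begin{equation}\label{eq:dY}
d\vec Y=p\,\vec v+E^a\vec e_a\,,\qquad E^a\equiv s\,w^a+c\,q^a\,.
\end{equation}
Both $(d\sigma^i,w^a)$ and $(d\sigma^i,E^a)$ are coframes on $\W$. We orient $\W$ by the volume form $\mu$ below, and note that
\begin{equation}\label{eq:mu}
\mu\equiv d^2\sigma\wedge w^6\wedge\cdots\wedge w^9\,,\quad
\mathcal{E}\equiv E^6\wedge\cdots\wedge E^9\,,\quad
d^2\sigma\wedge\mathcal{E}=s^4\mu\,,\quad
P[F_{(5)}]=4\,p\wedge\mathcal{E}\,.
\end{equation}
In the last equality we used that $X$ depends on only two coordinates, so that forms on $M$ of degree three or more pull back to zero.

For the gauge field we take
\begin{equation}\label{eq:F}
F=-i\left[c\left(h-|\partial\vec n|^2\right)d^2\sigma+d\vec Y\wedge *d\vec n\right],
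\end{equation}
with the $\mathbb{R}^6$ indices contracted. When \eqref{eq:stringn} holds we have $\vec Y\cdot d{*d\vec n}=-c\,|\partial\vec n|^2d^2\sigma$, and \eqref{eq:F} is the same as \eqref{eq:main}. Since $\vec v\cdot\vec\omega=c$, the last term in \eqref{eq:F} equals $c\,|p|^2d^2\sigma+E^a\wedge *q^a$. Hence
\begin{equation}\label{eq:Fframe}
iF=c\,\Lambda\,d^2\sigma+E^a\wedge *q^a=c\,h\,d^2\sigma+s\,w^a\wedge *q^a\,,
\end{equation}
where
\begin{equation}\label{eq:Lambda}
\Lambda\equiv h-|q|^2=\tfrac12\left(|\partial X|^2-|\partial\vec n|^2\right)+|p|^2\,.
\end{equation}

The induced metric follows from \eqref{eq:conformal} and \eqref{eq:dY}:
\begin{equation}\label{eq:g}
g=h\,d\sigma^i\otimes d\sigma^i-q^a\otimes q^a+E^a\otimes E^a
=\Lambda\,d\sigma^i\otimes d\sigma^i+{*q^a}\otimes{*q^a}+E^a\otimes E^a\,.
\end{equation}
The second form uses the two-dimensional identity $q^a\otimes q^a+{*q^a}\otimes{*q^a}=|q|^2d\sigma^i\otimes d\sigma^i$. Adding \eqref{eq:Fframe} gives the factorization on which the rest of the paper relies,
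\begin{equation}\label{eq:factor}
g+F=\Lambda\left(\delta_{ij}-ic\,\varepsilon_{ij}\right)d\sigma^i\otimes d\sigma^j+E^a_+\otimes E^a_-\,,\qquad
E^a_\pm\equiv E^a\pm i\,{*q^a}\,.
\end{equation}
The coframes $(d\sigma^i,E^a_\pm)$ both have volume form $s^4\mu$, and the $2\times2$ block has determinant $s^2\Lambda^2$. Therefore
\begin{equation}\label{eq:det}
d^6\sigma\sqrt{\det(g+F)}=s\,\Lambda\,d^2\sigma\wedge\mathcal{E}=s^5\Lambda\,\mu\,.
\end{equation}
This is the smooth root referred to in the introduction.

On a given fiber, $\Lambda$ is a polynomial in $\vec\omega$, since $p_i=\vec\omega\cdot\partial_i\vec n$. It is non-constant if $d\vec n\neq0$ and equals $h>0$ otherwise. So $\Lambda\neq0$ on a dense open subset of every fiber, and identities derived on that subset extend by continuity.

\subsection{Supersymmetry}

In this subsection $M=AdS_5$. We compare the $\kappa$-symmetry condition of the brane at $(X,\vec Y)$ with that of the string at $(X,\vec n)$. At these two points we use the frames $(\vec v,\vec e_a)$ and $(\vec\omega,\vec e_a)$, labeled by $\underline5,\underline a$. Define
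\begin{equation}
\st_i=\Gamma(\partial_iX)+p_i\Gamma_{\underline5}\,,\qquad
\sq_i=q^a_i\Gamma_{\underline a}\,,\qquad
\chi=\Gamma_{\underline{6789}}\,,\qquad
J=-i\chi\sigma_2\,,
\end{equation}
and $\st_{12}=\frac12[\st_1,\st_2]$, $\sq_{12}=\frac12[\sq_1,\sq_2]$. The $\st_i$ anticommute with the $\sq_j$. The matrix $\chi$ commutes with $\st_i$ and anticommutes with $\sq_i$, and $J^2=-1$. The pulled-back Dirac matrices are $\gamma_i=\st_i+\sq_i$ on the string and $\st_id\sigma^i+\Gamma_{\underline a}E^a$ on the brane.

The two frames are related by parallel transport along an arc of length $\theta_k$. On spinors of positive chirality $\Gamma_{\underline{012345}}=i\chi$, and so $-i\Gamma_*\Gamma_{\underline5}=J$. Integrating the Killing spinor equation \eqref{eq:killing} along the arc gives
\begin{equation}\label{eq:transport}
\epsilon(X,\vec Y)=e^{\frac12\theta_kJ}\,\epsilon(X,\vec n)\,.
\end{equation}

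Next we evaluate the projector \eqref{eq:projectors}. Let $\Gamma'_{(r)}$ be the part of $\Gamma_{(r)}$ that contains only the $E^a$. We have
\begin{equation}
E^a\wedge\Gamma'_{(3)}=\Gamma_{\underline a}\chi\,\mathcal{E}\,,\qquad
E^a\wedge E^b\wedge\Gamma'_{(2)}=-\Gamma_{\underline{ab}}\chi\,\mathcal{E}\,,
\end{equation}
while \eqref{eq:Fframe} gives $\frac12F\wedge F=q_1^aq_2^b\,d^2\sigma\wedge E^a\wedge E^b$ and $F\wedge F\wedge F=0$. In units of $d^2\sigma\wedge\mathcal{E}$, the three remaining terms are then
\begin{equation}
\Gamma_{(6)}\to\st_{12}\chi\,,\qquad
F\wedge\Gamma_{(4)}\to-i\left(c\Lambda-\st_i\sq_i\right)\chi\,,\qquad
\tfrac12F\wedge F\wedge\Gamma_{(2)}\to-\sq_{12}\chi\,.
\end{equation}
Moving $\chi$ to the left and using \eqref{eq:det}, we find
\begin{equation}
s\Lambda\,\Gamma_{D5}=J\left(B-c\Lambda\right),\qquad
B\equiv i\sigma_3\left(\st_{12}-\sq_{12}\right)-\st_i\sq_i\,,\qquad BJ=-JB\,.
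\end{equation}
Equivalently, $s\Lambda(\Gamma_{D5}-1)=J\left(B-\Lambda e^{-\theta_kJ}\right)$. Acting on \eqref{eq:transport},
\begin{equation}\label{eq:susy1}
s\Lambda\left(\Gamma_{D5}-1\right)\epsilon(X,\vec Y)=Je^{-\frac12\theta_kJ}\left(B-\Lambda\right)\epsilon(X,\vec n)\,.
\end{equation}
The brane condition is thus $B\epsilon=\Lambda\epsilon$ at the position of the string, and it does not involve $\theta_k$.

The matrix $\Lambda-B$ contains the string projector as a factor. Set $\st_\pm=\st_1\pm i\sigma_3\st_2$ and $\sq_\pm=\sq_1\pm i\sigma_3\sq_2$. Then
\begin{equation}
\st_+\st_-=2h-|q|^2-2i\sigma_3\st_{12}\,,\qquad
\sq_+\sq_-=|q|^2-2i\sigma_3\sq_{12}\,,\qquad
\st_+\sq_--\sq_+\st_-=2\,\st_i\sq_i\,.
\end{equation}
Also $\st_-+\sq_-=\gamma_1-i\sigma_3\gamma_2=\gamma_1(1-\Gamma_{F1})$, since $\gamma_1^2=h$. It follows that
\begin{equation}\label{eq:susy2}
2\left(\Lambda-B\right)=\left(\st_+-\sq_+\right)\left(\st_-+\sq_-\right)=\left(\st_+-\sq_+\right)\gamma_1\left(1-\Gamma_{F1}\right).
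\end{equation}
By \eqref{eq:susy1} and \eqref{eq:susy2}, every Killing spinor preserved by the string is preserved by the brane.

For the converse, fix $\sigma$ and choose a point of the fiber with $\Lambda\neq0$. The Weyl doublets form a $32$-dimensional space, and $J$ exchanges the eigenspaces $B=\Lambda$ and $B=-\Lambda$. Each of them therefore has dimension at most $16$. By \eqref{eq:susy2} the first contains the $16$-dimensional eigenspace $\Gamma_{F1}=1$, so the two coincide. This proves (ii).

\subsection{Solution}\label{sec:eom}

A general string is not supersymmetric, so we check the second-order equations directly, against arbitrary variations of all the worldvolume fields.

Let $(D_i,V_a)$ be the frame dual to $(d\sigma^i,w^a)$, and set $Q_i=q_i^aV_a$ and $\vec q_i=q_i^a\vec e_a=\partial_i\vec n-p_i\vec\omega$. Define $4$-forms $\Phi_r$ and $\Psi$ by
\begin{equation}\label{eq:Phi}
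\bigwedge_{a=6}^9\left(w^a+t\,q^a\right)=\Phi_0+t\,\Phi_1+t^2\Phi_2\,,\qquad
\Psi\equiv s^3\left(c\,\Phi_0-s\,\Phi_1-c\,\Phi_2\right).
\end{equation}
The expansion stops at $t^2$ because $\Sigma$ is two-dimensional. These forms do not depend on the choice of the $\vec e_a$. In appendix \ref{app:explicit} we invert \eqref{eq:factor} and obtain, for any $\delta g$ and $\delta F$,
\begin{equation}\label{eq:variation}
d^6\sigma\,\delta\sqrt{\det(g+F)}=\frac{s^3}{2}\Big[\delta g(D_i,D_i)+\delta g(Q_i,Q_i)+\Lambda\,\delta g(V_a,V_a)\Big]\mu-i\,\delta F\wedge\Psi\,.
\end{equation}
We also show there that
\begin{equation}\label{eq:dPhi}
d\Phi_0=-p\wedge\Phi_1\,,\qquad d\Phi_1=4\,p\wedge\Phi_0\,,\qquad d\Phi_2=3\,p\wedge\Phi_1\,.
\end{equation}

To integrate by parts we need the action of the frame on $\vec\omega$, and its divergence with respect to $\mu$:
\begin{equation}\label{eq:rules}
D_i\vec\omega=-p_i\vec n\,,\quad
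Q_i\vec\omega=\vec q_i\,,\quad
Q_ip_j=\vec q_i\cdot\vec q_j\,,\quad
\mathrm{div}\,D_i=0\,,\quad
\mathrm{div}\,Q_i=-4p_i\,.
\end{equation}
The first three relations follow from \eqref{eq:frame}. The flow of $D_i$ translates $\sigma^i$ and acts on $\vec\omega$ by the rotation generated by $\partial_i\vec n\,\vec n^{T}-\vec n\,\partial_i\vec n^{T}$, so it preserves $\mu$. Finally, $Q_i$ is the gradient along the fiber of the linear function $p_i=\vec\omega\cdot\partial_i\vec n$, and linear functions on the unit $S^4$ have Laplacian eigenvalue $-4$. On functions of $\sigma$ alone, $D_i=\partial_i$ and $V_a=0$.

\paragraph{Bianchi identity.} From \eqref{eq:F} and \eqref{eq:dY},
\begin{equation}
dF=i\,d\vec Y\wedge d{*d\vec n}=is\left(\vec e_a\cdot\partial_i\partial_i\vec n\right)w^a\wedge d^2\sigma\,.
\end{equation}
This vanishes for all $\vec\omega$ if and only if $\partial_i\partial_i\vec n$ is parallel to $\vec n$, which is the string equation \eqref{eq:stringn}. We assume it from now on.

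\paragraph{Gauge field.} By \eqref{eq:variation}, a variation of the gauge field gives
\begin{equation}\label{eq:Pi}
\delta S_{D5}=\int_\W\delta F\wedge\Pi\,,\qquad \Pi=-iT_{D5}\left(\Psi+P[C_{(4)}]\right),
\end{equation}
so its equation of motion is $d\Pi=0$. Using \eqref{eq:dPhi}, $p\wedge\Phi_2=0$ and \eqref{eq:mu},
\begin{equation}
d\Psi=-4\,p\wedge\left(s^4\Phi_0+s^3c\,\Phi_1\right)=-4\,p\wedge\mathcal{E}=-P[F_{(5)}]\,.
\end{equation}
The equation is therefore satisfied identically.

\paragraph{Embedding in $M$.} Let $\delta X$ be an arbitrary function on $\W$. The Wess-Zumino term does not contribute, even on the boundary, because its variation involves only forms on $M$ of degree three or more. Since $V_aX=0$, only the first term of \eqref{eq:variation} survives, and
\begin{equation}\label{eq:varX}
\delta S_{D5}=-T_{D5}\,s^3\int_\W\langle\delta X,\nabla_i\partial_iX\rangle\,\mu+T_{D5}\,s^3\int_{\partial\W}\langle\delta X,*dX\rangle\wedge\Phi_0\,.
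\end{equation}
The bulk term vanishes for all $\delta X$ if and only if the string equation \eqref{eq:stringX} holds.

\paragraph{Embedding in $S^5$.} Let $\delta\vec Y=\xi\,\vec v+\xi^a\vec e_a$ have compact support. By \eqref{eq:Lambda}, the gradient of $\Lambda$ along the fiber is $2p_iQ_i$. Integrating \eqref{eq:variation} by parts with \eqref{eq:rules}, we get
\begin{equation}
\delta S_{DBI}=-T_{D5}\,s^3\int_\W\delta\vec Y\cdot\Box\vec Y\,\mu\,,\qquad
\Box\equiv D_iD_i+Q_iQ_i-2p_iQ_i+\Lambda\,\Delta_{S^4}\,.
\end{equation}
Equation \eqref{eq:stringn} gives $\Box\vec n=-|\partial\vec n|^2\vec n$ and $D_ip_i=\vec\omega\cdot\partial_i\partial_i\vec n=0$. Hence
\begin{equation}
D_iD_i\vec\omega=-|p|^2\vec\omega-p_i\vec q_i\,,\qquad
Q_iQ_i\vec\omega=-|q|^2\vec\omega-p_i\vec q_i\,,\qquad
\Delta_{S^4}\vec\omega=-4\vec\omega\,,
\end{equation}
and altogether
\begin{equation}\label{eq:BoxY}
\Box\vec Y=-|\partial\vec n|^2\,\vec Y-4s\left(\Lambda\,\vec\omega+p_i\vec q_i\right).
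\end{equation}
The first term is orthogonal to $\delta\vec Y$, so
\begin{equation}\label{eq:varDBI}
\delta S_{DBI}=4T_{D5}\,s^4\int_\W\left(c\Lambda\,\xi+p_iq_i^a\xi^a\right)\mu\,.
\end{equation}
Because $dF=0$, the Wess-Zumino term varies by $-T_{D5}\int iF\wedge P[\iota_{\delta Y}F_{(5)}]$. Here
\begin{equation}
P[\iota_{\delta Y}F_{(5)}]=4\left(\xi\,\mathcal{E}-\xi^a\,p\wedge\mathcal{E}_a\right),
\end{equation}
where $\mathcal{E}_a$ is the product of three $E$'s for which $E^b\wedge\mathcal{E}_a=\delta^b_a\,\mathcal{E}$. Inserting the first form of \eqref{eq:Fframe} and using ${*q^a}\wedge p=-p_iq_i^a\,d^2\sigma$, we find
\begin{equation}
\delta S_{WZ}=-4T_{D5}\,s^4\int_\W\left(c\Lambda\,\xi+p_iq_i^a\xi^a\right)\mu\,,
\end{equation}
which cancels \eqref{eq:varDBI}.

This proves (i), together with a converse: \emph{the configuration \eqref{eq:embedding}, \eqref{eq:F} satisfies the Bianchi identity and the D5-brane equations of motion if and only if $(X,\vec n)$ is a classical string.}

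\paragraph{Regularity.} The embedding, $F$ and $\Psi$ are smooth on all of $\W$. By \eqref{eq:dY} and \eqref{eq:g}, the induced metric is non-degenerate wherever $X$ is an immersion, and also wherever $\Lambda>0$. Every fiber contains points with $p=0$, so \eqref{eq:Lambda} shows that the root \eqref{eq:det} is non-negative on the whole fiber if and only if
\begin{equation}\label{eq:positivity}
|\partial X|^2\geq|\partial\vec n|^2\,.
\end{equation}
Where this fails, $\Lambda$ becomes negative on part of the brane. The variation \eqref{eq:variation} has no singularity at $\Lambda=0$, and all our formulas remain valid there, but with the root continued smoothly through the double zero of the determinant.

\section{String charge and on-shell action}\label{sec:action}

The string charge is the flux of the closed form $\Pi$ through a fiber. On a fiber $q^a=0$, so $\Psi=s^3c\,\Phi_0$. The fiber bounds the cap $\vec Y\cdot\vec n\geq c$, and we choose $C_{(4)}$ to be regular on this cap. Stokes' theorem and \eqref{eq:tensions} give
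\begin{equation}\label{eq:charge}
k=\frac{i}{T_{F1}}\oint_{S^4}\Pi=\frac{2N}{3\pi}\left(s^3c+4\int_0^{\theta_k}d\beta\,\sin^4\beta\right)=\frac N\pi\left(\theta_k-\sin\theta_k\cos\theta_k\right).
\end{equation}
For the last step, note that the bracket in the middle vanishes at $\theta_k=0$ and has derivative $3\sin^2\theta_k$. The result does not depend on the string. As usual for a Page charge, moving the singularity of $C_{(4)}$ into the cap shifts $k$ by $-N$.

To evaluate the action we cut off $\Sigma$ near the boundary of $M$ and perform the two standard Legendre transforms \cite{DGO,DFiol,Yamaguchi}, which are also those used in \cite{FM}. The first acts on the gauge field,
\begin{equation}\label{eq:SA}
S_A=-\int_\W F\wedge\Pi\,.
\end{equation}
Since $d\Pi=0$, this equals the boundary term $-\int_{\partial\W}A\wedge\Pi$ whenever $A$ and $P[C_{(4)}]$ are smooth. Its effect is to hold fixed the pullback of $\Pi$ to $\partial\W$. Now $\Psi$ is built from $\vec n$, $\vec\omega$ and their differentials without the Hodge star, so this pullback contains no normal derivatives. The boundary data of the brane, namely its position and its electric flux, are therefore determined by $x^\mu(\tau)$, $\vec n(\tau)$ and $k$ alone, as they should be for a Wilson loop.

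The potential $C_{(4)}$ cancels between \eqref{eq:action} and \eqref{eq:SA}. To compute what remains, we read off from the second form of \eqref{eq:Fframe} that
\begin{equation}
iF(D_1,D_2)=c\,h\,,\qquad iF(D_1,Q_2)+iF(Q_1,D_2)=s\,|q|^2\,,\qquad F(Q_1,Q_2)=0\,.
\end{equation}
By \eqref{eq:wedgePsi}, this means $iF\wedge\Psi=s^3(c^2h+s^2|q|^2)\mu$. Adding \eqref{eq:det}, the dependence on the fiber drops out point by point:
\begin{equation}\label{eq:pointwise}
d^6\sigma\sqrt{\det(g+F)}+iF\wedge\Psi=s^3\left[s^2\left(h-|q|^2\right)+c^2h+s^2|q|^2\right]\mu=s^3h\,\mu\,.
\end{equation}
The integral over $S^4$ is now immediate,
\begin{equation}\label{eq:bulk}
S_{D5}+S_A=\frac{8\pi^2}{3}\,T_{D5}\,s^3\int_\Sigma\vol(\Sigma)=\Tk\,S_{F1}\,.
\end{equation}

The second transform acts on the radial coordinate $z$. It subtracts the boundary momentum along the outward radial vector $\zeta=-z\partial_z$. For the string this is the term $S^{F1}_z=-T_{F1}\int_{\partial\Sigma}\langle\zeta,*dX\rangle$, which removes the perimeter divergence \cite{DGO}. For the brane the momentum is given by the boundary term of \eqref{eq:varX}, so
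\begin{equation}\label{eq:Sz}
S_z=-T_{D5}\,s^3\int_{\partial\W}\langle\zeta,*dX\rangle\wedge\Phi_0=\Tk\,S_z^{F1}\,.
\end{equation}
Both \eqref{eq:bulk} and \eqref{eq:Sz} hold at finite cutoff. Adding them and removing the cutoff, we obtain
\begin{equation}\label{eq:result}
\boxed{\;S^{\rm ren}_{D5}=\frac{2N}{3\pi}\sin^3\theta_k\;S^{\rm ren}_{F1}\,,\;}
\end{equation}
which completes the proof of (iii).

\section{Examples}\label{sec:examples}

From here on $M=AdS_5$. When we translate \eqref{eq:result} into a statement about the gauge theory, we make the usual assumption that the lift of the dominant string is the dominant D5-brane saddle.

\subsection{Latitude loops}

The latitude string \cite{Drukker} fills the disk $ds^2=d\rho^2+\sinh^2\rho\,d\tau^2$ in $AdS_5$ and has
\begin{equation}
\vec n=(0,0,0,\sin\theta\cos\tau,\sin\theta\sin\tau,\cos\theta)\,,\qquad
\tan\frac\theta2=\tan\frac{\theta_0}{2}\tanh\frac\rho2\,,\qquad 0\leq\theta_0\leq\frac\pi2\,.
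\end{equation}
Conformal coordinates are $d\sigma^1=d\rho/\sinh\rho$ and $\sigma^2=\tau$, in terms of which $d\theta=\sin\theta\,d\sigma^1$. Therefore
\begin{equation}
h=\sinh^2\rho+\sin^2\theta\,,\qquad
\vol(\Sigma)=d\left[(\cosh\rho-\cos\theta)\,d\tau\right].
\end{equation}
In the coordinates of \cite{FM}, $Y^4+iY^5=\sin\Theta\cos\alpha\,e^{i\psi}$ and $Y^6=\cos\Theta$, and we find
\begin{equation}
\vec Y\cdot *d\vec n=(c\cos\theta-\cos\Theta)\,d\tau+\sin\Theta\cos\alpha\sin(\tau-\psi)\,d\theta\,.
\end{equation}
A smooth potential for \eqref{eq:main} is then
\begin{equation}
A=-i\sin\Theta\cos\alpha\sin(\tau-\psi)\,d\theta+i\left(\cos\Theta-\cos\theta_k\cosh\rho\right)d\tau\,,
\end{equation}
which is eq.~(3.40) of \cite{FM}. Our construction thus reduces to their solution, and \eqref{eq:charge} proves their conjecture that $k$ is independent of $\theta_0$.

With a cutoff at $\rho=\rho_c$ and $\zeta=\partial_\rho$, equations \eqref{eq:bulk} and \eqref{eq:Sz} become
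\begin{equation}
S_{D5}+S_A=\Tk\sqrt\lambda\left(\cosh\rho_c-\cos\theta(\rho_c)\right),\qquad
S_z=-\Tk\sqrt\lambda\,\sinh\rho_c\,.
\end{equation}
Hence
\begin{equation}\label{eq:latitude}
S^{\rm ren}_{D5}=-\frac{2N\sqrt\lambda}{3\pi}\sin^3\theta_k\cos\theta_0\,,
\end{equation}
in agreement with \eqref{eq:mm}. This is the formula that \cite{FM} checked to order $\theta_0^{10}$. It holds for all $\theta_0$ and $\theta_k$, including the values for which their static gauge breaks down.

Condition \eqref{eq:positivity} is satisfied, because
\begin{equation}
\frac{|\partial\vec n|}{|\partial X|}=\frac{\sin\theta}{\sinh\rho}=\frac{\sin\theta_0}{\cosh\rho+\cos\theta_0}\leq\tan\frac{\theta_0}{2}\leq1\,.
\end{equation}
The unstable string, whose D5-brane was left aside in \cite{FM}, is obtained by $\theta_0\to\pi-\theta_0$ up to a rotation of $S^5$. Its lift has the action \eqref{eq:latitude} with the opposite sign. For $0<\theta_0<\frac\pi2$ it violates \eqref{eq:positivity} near $\rho=0$, so it requires the continued root.

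\subsection{Supersymmetric loops of general shape}

Consider a $\frac18$-BPS loop \cite{DGRT} that encloses an area $\mathsf{a}$ on the unit $S^2$. The renormalized area of the dual pseudo-holomorphic string is invariant under area-preserving deformations of the contour \cite{GPR}. A circle in this family is a latitude with $\cos^2\theta_0=\mathsf{a}(4\pi-\mathsf{a})/4\pi^2$. For every string connected to the stable latitude by such deformations, \eqref{eq:main} is therefore a D5-brane with the same supercharges and with
\begin{equation}
S^{\rm ren}_{D5}=-\frac{N\sqrt\lambda}{3\pi^2}\sin^3\theta_k\sqrt{\mathsf{a}(4\pi-\mathsf{a})}\,.
\end{equation}
This matches the prediction of two-dimensional Yang-Mills theory \cite{DGRT,Pestun,GJK}, which is \eqref{eq:mm} with $\lambda'=\lambda\,\mathsf{a}(4\pi-\mathsf{a})/4\pi^2$.

The strings dual to Zarembo loops are the calibrated surfaces of \cite{DGGM}. In Poincar\'e coordinates $(x^\mu,z)$, and with $\vec y=\vec n/z$, they obey $\partial_ix^\mu=z^2\varepsilon_{ij}\partial_jy^\mu$ for $\mu=1,\ldots,4$, with $y^5$ and $y^6$ constant. It follows that $|\partial x|^2=z^2|\partial\vec n|^2+|\partial z|^2$, so that
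\begin{equation}
|\partial X|^2-|\partial\vec n|^2=\frac{2|\partial z|^2}{z^2}\geq0\,,
\end{equation}
and \eqref{eq:positivity} holds. These surfaces have zero renormalized area \cite{DGGM}. Each of them thus lifts to a supersymmetric D5-brane with $S^{\rm ren}_{D5}=0$, as expected for a protected operator.

\subsection{Non-supersymmetric loops}

The generalized cusp has a geometric angle $\phi$ and an angle $\vartheta$ between the scalar couplings of its two edges. Its string lies in $AdS_3\times S^1$ \cite{DGO,DF}. Since $d\vec n$ has rank at most one, \eqref{eq:conformal} gives $|\partial\vec n|^2\leq h$, which is \eqref{eq:positivity}. The cusp anomalous dimension is the action per unit global time, so
\begin{equation}
\Gamma_{\mathcal{A}_k}(\phi,\vartheta)=\frac{2N}{3\pi}\sin^3\theta_k\;\Gamma_{\rm fund}(\phi,\vartheta)
\end{equation}
at leading order in strong coupling, for finite values of both angles. The case $\vartheta=0$ was known \cite{Hartnoll,Armoni}. As a check, at small angles the exact result is $\Gamma\simeq\frac{\vartheta^2-\phi^2}{2\pi^2}\,\lambda\partial_\lambda\log\langle W_{\rm circle}\rangle$ \cite{CHMS}, and with \eqref{eq:mm} it gives the same ratio.

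Finally, \eqref{eq:result} applies to arbitrary small deformations $\delta x^\mu(\tau)$, $\delta\vec n(\tau)$ of the $\frac12$-BPS line. The on-shell action is then the generating functional of connected correlators of the displacement operator and the five protected scalars. At tree level, all of these correlators on the D5-brane are $\Tk$ times those on the string. Up to four points they were computed from Witten diagrams, in \cite{GRT} for the string and in \cite{GJK} for the brane. Equation \eqref{eq:result} relates them for any number of insertions.

\section{Conclusions}\label{sec:conclusions}

We have shown that the classical string equations in $M\times S^5$ are contained in those of a probe D5-brane. The map \eqref{eq:main} is explicit, it preserves the unbroken supersymmetries, and it multiplies the renormalized action by a constant that depends only on $k$ and $N$. The solutions of \cite{Hartnoll} and \cite{FM} are special cases. In particular, the map explains why the BPS analysis of \cite{FM} produced the same function $\theta(\rho)$ as the string: the $S^5$ equation of the string is the Bianchi identity of the brane.

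Our results are classical. We have not shown that the lifted solutions are the only D5-branes with their boundary data, nor that they are stable against fluctuations outside the ansatz. It would also be useful to know whether the loci $\Lambda=0$, which appear when \eqref{eq:positivity} is saturated or violated, enhance derivative corrections to the action. For the latitude, the factorization \eqref{eq:factor} is a natural starting point for computing the spectrum of fluctuations. We know of no analogous construction for the D3-branes that describe symmetric representations.

\appendix

\section{Conventions}\label{app:conventions}

On the worldsheet, $d^2\sigma=d\sigma^1\wedge d\sigma^2$, $\varepsilon_{12}=1$, $*d\sigma^1=d\sigma^2$ and $*d\sigma^2=-d\sigma^1$. For $1$-forms, $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$.

Spinor conventions are those of \cite{FM}, which adapt \cite{Martucci} to Euclidean signature. Frame indices are underlined, with $\underline0,\ldots,\underline4$ along $AdS_5$, and $\Gamma(U)=U^{\underline m}\Gamma_{\underline m}$. Spinors are doublets, acted on by Pauli matrices, with $\Gamma_{11}\epsilon=\epsilon$ and $\Gamma_{11}=-i\Gamma_{\underline{0123456789}}$. Killing spinors obey
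\begin{equation}\label{eq:killing}
\nabla_m\epsilon=-\tfrac i2\Gamma_*\Gamma_m\epsilon\,,\qquad\Gamma_*=-i\Gamma_{\underline{01234}}\sigma_2\,.
\end{equation}
Let $\Gamma_{(r)}$ be the pullback to $\W$ of $\frac1{r!}\Gamma_{m_1\cdots m_r}dx^{m_1}\wedge\cdots\wedge dx^{m_r}$. A Killing spinor is preserved by the string if $\Gamma_{F1}\epsilon=\epsilon$ on $\Sigma$, and by the brane if $\Gamma_{D5}\epsilon=\epsilon$ on $\W$, where
\begin{equation}\label{eq:projectors}
\begin{aligned}
\Gamma_{F1}&=\frac{i}{h}\,\gamma_1\gamma_2\,\sigma_3\,,\\
d^6\sigma\sqrt{\det(g+F)}\;\Gamma_{D5}&=\sigma_2\left(\Gamma_{(6)}\sigma_3-F\wedge\Gamma_{(4)}+\tfrac12F\wedge F\wedge\Gamma_{(2)}\sigma_3-\tfrac16F\wedge F\wedge F\right).
\end{aligned}
\end{equation}

\section{Explicit expressions}\label{app:explicit}

\paragraph{Variation of the determinant.} For a $2$-form $\eta$, write
\begin{equation}
\eta_0=\eta(D_1,D_2)\,,\qquad\eta_1=\eta(D_1,Q_2)+\eta(Q_1,D_2)\,,\qquad\eta_2=\eta(Q_1,Q_2)\,.
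\end{equation}
The coframe $(d\sigma^i,w^a+tq^a)$ has volume form $\mu$ and dual frame $(D_i-tQ_i,V_a)$. Hence
\begin{equation}
\eta\wedge\left(\Phi_0+t\Phi_1+t^2\Phi_2\right)=\eta(D_1-tQ_1,D_2-tQ_2)\,\mu=\left(\eta_0-t\eta_1+t^2\eta_2\right)\mu\,,
\end{equation}
and so
\begin{equation}\label{eq:wedgePsi}
\eta\wedge\Psi=s^3\left(c\,\eta_0+s\,\eta_1-c\,\eta_2\right)\mu\,.
\end{equation}

The frames dual to $(d\sigma^i,E^a_\pm)$ are $(H_i^\pm,V_a/s)$, where
\begin{equation}
H_i^\pm=H_i\mp\frac is\tilde Q_i\,,\qquad H_i=D_i-\frac csQ_i\,,\qquad\tilde Q_1=-Q_2\,,\qquad\tilde Q_2=Q_1\,.
\end{equation}
In these frames \eqref{eq:factor} is block diagonal, and the inverse of its $2\times2$ block is $(\delta_{ij}+ic\,\varepsilon_{ij})/(s^2\Lambda)$. With $K=g+F$, the formula $\delta\log\det K=\mathrm{tr}(K^{-1}\delta K)$ and \eqref{eq:det} give
\begin{equation}\label{eq:varK}
d^6\sigma\,\delta\sqrt{\det K}=\frac{s^3}{2}\Big[\left(\delta_{ij}-ic\,\varepsilon_{ij}\right)\delta K(H_i^+,H_j^-)+\Lambda\,\delta K(V_a,V_a)\Big]\mu\,.
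\end{equation}
For the symmetric part $\delta K=\delta g$ we use $\varepsilon_{ij}\tilde Q_j=Q_i$. The first term in the bracket becomes
\begin{equation}
\delta g(H_i,H_i)+\frac{2c}{s}\,\delta g(H_i,Q_i)+\frac1{s^2}\,\delta g(Q_i,Q_i)=\delta g(D_i,D_i)+\delta g(Q_i,Q_i)\,.
\end{equation}
For the antisymmetric part $\delta K=\eta=\delta F$, the second term in the bracket vanishes and the first is
\begin{align}
&-2i\left[c\,\eta(H_1,H_2)+\frac1s\Big(\eta(H_1,Q_2)+\eta(Q_1,H_2)\Big)+\frac c{s^2}\,\eta_2\right]\nonumber\\
&\quad=-2i\left[c\left(\eta_0-\frac cs\eta_1+\frac{c^2}{s^2}\eta_2\right)+\frac1s\left(\eta_1-\frac{2c}s\eta_2\right)+\frac c{s^2}\eta_2\right]
=-2i\left(c\,\eta_0+s\,\eta_1-c\,\eta_2\right).
\end{align}
Substituting both results in \eqref{eq:varK} and using \eqref{eq:wedgePsi} yields \eqref{eq:variation}.

\paragraph{Exterior derivatives.} Map $\mathbb{R}\times\W$ to $S^5$ by $(\beta,\sigma,\vec\omega)\mapsto\cos\beta\,\vec n+\sin\beta\,\vec\omega$. As in \eqref{eq:dY}, the pullback of $\vol(S^5)$ is $(d\beta+p)\wedge\Omega$, where
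\begin{equation}
\Omega=\sin^4\beta\,\Phi_0+\sin^3\beta\cos\beta\,\Phi_1+\sin^2\beta\cos^2\beta\,\Phi_2\,.
\end{equation}
This pullback is closed. The terms in its exterior derivative that contain $d\beta$ give $d_\W\Omega=p\wedge\partial_\beta\Omega$. Since $p\wedge\Phi_2$ contains three factors of $d\sigma^i$, it vanishes, and we are left with
\begin{equation}
d_\W\Omega=p\wedge\left[4\sin^3\beta\cos\beta\,\Phi_0+\left(3\sin^2\beta\cos^2\beta-\sin^4\beta\right)\Phi_1\right].
\end{equation}
Comparing the coefficients of the three independent functions of $\beta$ gives \eqref{eq:dPhi}.

\section{Other D-brane backgrounds}\label{app:Dp}

The construction does not rely on conformal symmetry. For $3\leq m\leq7$, the near-horizon geometry of D$(7-m)$-branes, extremal or not, has the string-frame form
\begin{equation}
ds^2=f(X)\left(ds^2_M+d\Omega^2_{m+1}\right),\qquad e^{-\phi}=f^{-m/2}\,,\qquad F_{(m+1)}=m\,\vol(S^{m+1})\,,
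\end{equation}
for a suitable metric on a $(9-m)$-dimensional space $M$. Indeed, in units where the harmonic function is $H=r^{-m}$, one has $f=r^2H^{1/2}$ and $e^{-\phi}=H^{(4-m)/4}$. A common constant in $e^{-\phi}$ and $F_{(m+1)}$ has been absorbed in the tension $T$ of the probe. Probes wrapping $S^m$ around a straight radial string were studied in \cite{PR,CPR}.

Define $h$ and $g$ with the metric stripped of the factor $f$. The string action is $T_{F1}\int fh\,d^2\sigma$, with equations
\begin{equation}\label{eq:warped}
\nabla_i(f\partial_iX)=h\,\mathrm{grad}f\,,\qquad\partial_i(f\partial_i\vec n)=-f|\partial\vec n|^2\vec n\,.
\end{equation}
A probe D$(m+1)$-brane has the action
\begin{equation}
S=T\int d^{m+2}\sigma\,f\sqrt{\det(g+F/f)}-iT\int F\wedge P[C_{(m)}]\,.
\end{equation}
We keep the embedding \eqref{eq:embedding}, now with fiber $S^m$, and take $F/f$ to be the right-hand side of \eqref{eq:F}. There is also a coupling $F^{m-3}\wedge C_{(8-m)}$ to the dual potential along $M$. Every term in its bulk variation contains at least five factors of $d\sigma^i$, so it can be dropped.

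The steps of section \ref{sec:eom} change as follows. The Bianchi identity is the second equation in \eqref{eq:warped}. In \eqref{eq:Phi}, \eqref{eq:variation} and \eqref{eq:pointwise}, the overall factor $s^3$ becomes $s^{m-1}$. Using \eqref{eq:pointwise} for the terms with $\delta f$, the Born-Infeld density varies by
\begin{equation}
\frac{s^{m-1}f}{2}\Big[\delta g(D_i,D_i)+\delta g(Q_i,Q_i)+\Lambda\,\delta g(V_a,V_a)\Big]\mu+s^{m-1}h\,\delta f\,\mu-i\,\delta F\wedge\Psi\,.
\end{equation}
The equation for $X$ is therefore the first equation in \eqref{eq:warped}. The coefficients $4$ and $3$ in \eqref{eq:dPhi} become $m$ and $m-1$, so $d\Psi=-m\,p\wedge\mathcal{E}$ and the gauge field equation holds. For the embedding in the sphere we have $\mathrm{div}\,Q_i=-mp_i$ and $D_i(fp_i)=0$, and \eqref{eq:BoxY} is replaced by
\begin{equation}
\left[f^{-1}D_ifD_i+Q_iQ_i-(m-2)p_iQ_i+\Lambda\,\Delta_{S^m}\right]\vec Y=-|\partial\vec n|^2\vec Y-ms\left(\Lambda\,\vec\omega+p_i\vec q_i\right).
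\end{equation}
This cancels against the Wess-Zumino variation, in which the factor $4$ has become $mf$. Every classical string in these backgrounds thus lifts to a classical D$(m+1)$-brane, and by \eqref{eq:pointwise} its action at finite cutoff is
\begin{equation}
S+S_A=\frac{T\,\mathrm{Vol}(S^m)}{T_{F1}}\,\sin^{m-1}\theta_k\;S_{F1}\,.
\end{equation}

\end{document}
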